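\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ii}{\mathbf{i}}
\DeclareMathOperator{\Div}{div}

\title[Compact Einstein submanifolds with codimension two]
{Compact Einstein submanifolds of Euclidean space with codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we prove that a compact Einstein manifold of dimension $n\ge3$ which is
isometrically immersed in $\R^{n+2}$ has positive Einstein constant, and that for $n\ge5$ its
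universal cover has cohomogeneity at most three. We also show that for $5\le n\le9$ infinitely
many of B\"ohm's inhomogeneous Einstein metrics on $\Sp^n$ embed isometrically in $\R^{n+2}$.
The main tool is a local analysis based on the Codazzi equation and the Ricci identity. It shows that an Einstein submanifold
of codimension two with flat normal bundle and non-zero Einstein constant has at most
four distinct principal normals, and this bound is sharp.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

By a classical theorem of Cartan, Thomas \cite{Th} and Fialkow \cite{Fi}, an Einstein
hypersurface of $\R^{n+1}$, $n\ge3$, is flat or an open part of a round sphere. In particular,
it has at most two distinct principal curvatures, and it is a round sphere if it is compact.
In codimension two, the known results require further assumptions. Matsuyama \cite{Ma} treated
minimal submanifolds, and Onti \cite{On} treated submanifolds with flat normal bundle and
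parallel mean curvature vector. Verstraelen and Zafindratafa \cite{V-Z} listed the possible
second fundamental forms at a point when $n=4$ and the normal bundle is flat.
The closest work to ours is that of Dajczer, Onti and Vlachos. They proved that Einstein
submanifolds with flat normal bundle are holonomic \cite{DOV1}, and they studied those of
codimension two whose metric is assumed to be a warped product \cite{DOV2,DOV3}.
As they point out in \cite{DOV2}, very little is known without such a hypothesis.

Throughout, $M^n$ is a connected Riemannian manifold with $n\ge3$ and $\operatorname{Ric}=\rho g$,
and $f:M^n\to\R^{n+2}$ is a smooth isometric immersion. The standard examples are the following.
\begin{itemize}
\item[(i)] Round spheres and Einstein products of two round spheres are compact, with $\rho>0$.
\item[(ii)] The product of two surfaces of $\R^3$ with the same constant Gauss curvature $\rho$
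is an Einstein submanifold of $\R^6$. Here $\rho$ can have any sign.
\item[(iii)] Rotation submanifolds $L^2\times_\varphi\Sp^{n-2}$ exist locally for every $\rho$,
and complete non-compact ones exist for $\rho=0$ (see \cite{DOV2}).
\end{itemize}
As far as we know, (i) lists all the compact examples in the literature. Two basic questions
are thus left open. Can a compact Einstein submanifold of codimension two have $\rho\le0$?
Must it be isometric to one of the manifolds in (i)? The purpose of this paper is to answer
both questions. Our first main result is the following.

\begin{theorem}\label{thm:1.1}
Let $M^n$, $n\ge3$, be a compact Einstein manifold isometrically immersed in $\R^{n+2}$.
Then $\rho>0$ and the normal bundle is flat. If $n\ge5$, the isometry group of the universal
cover of $M$ acts with cohomogeneity at most three.
\end{theorem}

\begin{remark}\label{rem:1.1}
The flat tori $T^2\subset\R^4$ and $T^3\subset\R^6$ show that the statement fails in dimension
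two and in codimension three. Moreover, the sign of $\rho$ cannot be read off from the Gauss
equation at a point of convexity. For instance, the principal normals $(2,0)$, $(2,0)$,
$(-\frac32,1)$, $(-\frac32,\frac74)$ give an Einstein curvature tensor with $\rho=-2$, while the
shape operator in the direction $(1,2)$ is positive definite.
\end{remark}

Our second main result shows that, unlike for hypersurfaces, the metric is far from unique.

\begin{theorem}\label{thm:1.2}
Let $p,q\ge2$ and $n=p+q+1\le9$. Each of $\Sp^n$ and $\Sp^{p+1}\times\Sp^q$ admits infinitely
many smooth embeddings into $\R^{n+2}$ whose induced metrics are Einstein with $\rho=n-1$ and
pairwise non-isometric.
\end{theorem}

The metrics in Theorem \ref{thm:1.2} are due to B\"ohm \cite{Bo}. What we prove is that they
embed with codimension two.

Theorem \ref{thm:1.1} rests on a local analysis loosely in the spirit of the \emph{Tsinghua principle} of
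Li, Vrancken and Wang (see \cite{ALVW}), in the form in which Li, Vrancken, Wang and Yao
\cite{LVWY} applied it to hypersurfaces of $\Sp^2\times\Sp^2$ with constant sectional curvature.
There one differentiates the Codazzi equation, and a cyclic sum of Ricci identities removes the
second derivatives of the second fundamental form and leaves linear equations. We also use the
Codazzi equation and the Ricci identity, with a contraction adapted to the Einstein condition. The resulting equations contain
unknown derivatives only through terms of a very special form, which can be eliminated by
polynomial interpolation. This gives the following analogue of Fialkow's theorem.

\begin{theorem}\label{thm:1.3}
Let $f:M^n\to\R^{n+2}$, $n\ge3$, be an isometric immersion of an Einstein manifold with
$\rho\ne0$. If $\rho<0$, assume that the normal bundle is flat; if $\rho>0$, this is automatic.
Then $f$ has at most four distinct principal normals at each point. If moreover $n\ge5$ and $M$
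does not have constant sectional curvature, then near each point of an open dense subset, $f$ is
congruent to a rotation submanifold over a $d$-dimensional manifold $L$, of the form
\begin{enumerate}
\item[(1)] $(x,u)\mapsto(\zeta(x),\varphi(x)u)\in\R^{d+1}\times\R^{n-d+1}$, where $x\in L$,
$u\in\Sp^{n-d}$ and $d\le3$; or
\item[(2)] $(x,u,v)\mapsto(\zeta(x),\varphi(x)u,\psi(x)v)\in\R^{d}\times\R^{p+1}\times\R^{q+1}$,
where $x\in L$, $u\in\Sp^p$, $v\in\Sp^q$, $p,q\ge2$ and $d\le2$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:1.2}
(i) The bound four is attained by example (ii) when the surfaces have no umbilics.
The warped product structure, which is a hypothesis in \cite{DOV2,DOV3}, is here a conclusion.
(ii) We do not claim a list of all compact examples. In particular, we do not decide whether
four distinct principal normals can occur outside example (ii) when $\rho\neq0$.
\end{remark}

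In Section \ref{sect:2} we give the basic equations and a criterion for the normal bundle to be
flat. Section \ref{sect:3} contains the local analysis and the proof of Theorem \ref{thm:1.3}.
Theorems \ref{thm:1.1} and \ref{thm:1.2} are proved in Section \ref{sect:4}, where dimension four
needs a separate integral formula.

\section{Preliminaries}\label{sect:2}

\subsection{Einstein submanifolds with codimension two}\label{sect:2.1}~

Let $h$ be the second fundamental form of $f$, let $A_\xi$ be the shape operators, and put
$H=\operatorname{tr}h$ (without the factor $1/n$). We write $\nabla$ for the tangent and normal
connections and $\bar\nabla$ for the Euclidean one. Subscripts $a,b,c,\dots$ refer to an
orthonormal tangent frame $\{e_a\}$, and no summation convention is used. Put
$$
\sigma=h-\tfrac12\,gH,\qquad T=\nabla h,\qquad P=\nabla H,\qquad H_{ab}=(\nabla_{e_a}P)(e_b).
$$
By the Codazzi equation $T$ is totally symmetric, and $P_a=\sum_lT_{lla}$.
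By the Gauss equation, the Einstein condition reads
\begin{equation}\label{eqn:2.1}
\ip{H}{h_{bc}}-\sum_l\ip{h_{bl}}{h_{lc}}=\rho\,\delta_{bc}.
\end{equation}
If $S_1,S_2$ are the components of $\sigma$ in an orthonormal normal frame, this is the same as
\begin{equation}\label{eqn:2.2}
S_1^2+S_2^2=r^2\,\mathrm{Id},\qquad r^2=\tfrac14|H|^2-\rho .
\end{equation}
The tensor $\Theta_{abc}=\sum_l\ip{T_{abl}}{\sigma_{lc}}$ is symmetric in $a,b$, and the
derivative of \eqref{eqn:2.1} is $\Theta_{abc}+\Theta_{acb}=\ip{P_a}{h_{bc}}$. Hence
\begin{equation}\label{eqn:2.3}
2\sum_l\ip{T_{abl}}{\sigma_{lc}}=\ip{P_a}{h_{bc}}+\ip{P_b}{h_{ac}}-\ip{P_c}{h_{ab}}.
\end{equation}
We will use that Einstein metrics are real analytic in harmonic coordinates \cite{D-K}.
The immersion is not assumed to be analytic.

\begin{lemma}\label{lem:2.1}
Suppose that the normal curvature is non-zero at a point. Then $\rho\le0$, no shape operator is
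definite at this point, and the curvature operator of $M$ has there a decomposable eigenvector
with eigenvalue $\rho$.
\end{lemma}
\begin{proof}
By the Ricci equation, $\Gamma=[S_1,S_2]$ has rank $2k>0$. By \eqref{eqn:2.2}, $S_1^2$ and $S_2^2$
commute with $S_1$ and $S_2$, so $\Gamma$ anticommutes with $S_1$ and $S_2$. Thus $S_1,S_2$
preserve $\operatorname{im}\Gamma$ and are traceless on it. They also preserve $\ker\Gamma$ and
commute on it. Diagonalize them on $\ker\Gamma$ by an orthonormal basis $\{e_i\}$, and put
$\eta_i=h(e_i,e_i)$. Taking the trace of $h$, we get
$$
(k-1)H+\sum_{i=1}^{n-2k}\eta_i=0 .
$$
Since $n\ge3$, either $k\ge2$ or the sum is non-empty. The inner product with $\xi$ shows that
$A_\xi$ is not definite. By \eqref{eqn:2.1}, the inner product with $H$ is
$(k-1)|H|^2+\sum_i(|\eta_i|^2+\rho)=0$. As $|H|^2\ge4\rho$, this gives $\rho\le0$.

Let $v\in\operatorname{im}\Gamma$ be a common eigenvector of the commuting operators $S_1$ and
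$S_1S_2+S_2S_1$. The span of $v$ and $S_2v$ is invariant under $S_1,S_2$, and it is a plane because
$\Gamma v\ne0$. As before, $S_1,S_2$ are traceless on it. By the Gauss equation, its bivector is an
eigenvector of the curvature operator, with eigenvalue
$\frac14|H|^2+\det S_1+\det S_2=\frac14|H|^2-r^2=\rho$, the determinants being taken on the plane.
\end{proof}

\subsection{A principal frame}\label{sect:2.2}~

In this subsection the normal bundle is flat. Then $H_{ab}=H_{ba}$, and at each point there is
an orthonormal basis with $h_{ab}=\delta_{ab}\eta_a$. The vectors $\eta_1,\dots,\eta_n$ are the
\emph{principal normals}. The curvature operator is diagonal in the basis $e_a\wedge e_b$, with
eigenvalues $K_{ab}=\ip{\eta_a}{\eta_b}$. As in \cite{DOV1}, \eqref{eqn:2.1} says that the
principal normals lie on the circle
\begin{equation}\label{eqn:2.4}
\Sigma=\{z:\ |z|^2-\ip{H}{z}+\rho=0\}
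\end{equation}
of the normal plane, with centre $H/2$ and radius $r$. We put $s_a=\eta_a-H/2$.

We call a connected open set \emph{regular} if the number of distinct principal normals is
constant on it. The union of the regular sets is dense, and on each of them the principal normals
and their eigenbundles are smooth. A principal normal is \emph{multiple} if its eigenbundle has
rank at least two. On a regular set we write
$$
p_{ab}=\ip{\eta_a}{P_b},\qquad D_{ab}=|\eta_a-\eta_b|^2,
$$
and, when $\eta_a\ne\eta_b$,
$$
w_{ab}=(\eta_a-\eta_b)/D_{ab},\qquad \mu_{ab}=p_{ab}/D_{ab}.
$$

\begin{lemma}\label{lem:2.2}
On a regular set the following hold.
\begin{enumerate}
\item[(1)] $T_{abc}=0$ if $a,b,c$ are distinct.
\item[(2)] If $a\ne b$ and $\eta_a=\eta_b$, then $T_{aab}=T_{bbb}=\nabla_{e_b}\eta_b=0$ and $p_{ab}=0$.
\item[(3)] If $\eta_a\ne\eta_b$, then $T_{aab}=\nabla_{e_b}\eta_a=p_{ab}w_{ab}$ and
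$\ip{\nabla_{e_c}e_a}{e_b}=\delta_{ca}\mu_{ab}-\delta_{cb}\mu_{ba}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $T_{cab}=\delta_{ab}\nabla_{e_c}\eta_a+\ip{\nabla_{e_c}e_a}{e_b}(\eta_a-\eta_b)$.
For distinct $a,b,c$, the vector $T_{abc}$ is therefore a multiple of each of $\eta_a-\eta_b$,
$\eta_b-\eta_c$ and $\eta_c-\eta_a$. Three distinct points of a circle are not collinear, so (1)
follows. By \eqref{eqn:2.3}, $2\ip{T_{aab}}{s_a}=p_{ab}$. Since
$2\ip{\eta_a-\eta_b}{s_a}=D_{ab}$, the formula for $T_{cab}$ now gives (2) and (3).
\end{proof}

Let $J$ be the rotation of the normal plane by $\pi/2$. Write
$s_a=r(\cos\theta_a,\sin\theta_a)$, and put $C_{ab}=\cot\frac{\theta_a-\theta_b}{2}=-C_{ba}$ when
$\eta_a\neq\eta_b$. For distinct $\eta_i,\eta_k,\eta_l$, elementary trigonometry gives
\begin{gather}
2r^2w_{ik}=C_{ik}Js_k-s_k,\qquad 4r^2/D_{ik}=1+C_{ik}^2,\qquad
C_{ik}(\eta_i-\eta_k)=J(s_i+s_k),\label{eqn:2.5}\\
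4r^2\ip{w_{il}}{w_{kl}}=1+C_{il}C_{kl}=C_{ik}C_{kl}+C_{ki}C_{il}.\label{eqn:2.6}
\end{gather}

\section{Einstein submanifolds with flat normal bundle}\label{sect:3}

In this section the normal bundle is flat, $\rho$ is arbitrary, and we work on a regular set $U$.
We start with two consequences of the Ricci identity.

\begin{lemma}\label{lem:3.1}
For distinct indices $i,j,k$ we have
\begin{align}
K_{ik}D_{ik}&=\ip{H_{ii}}{\eta_k}+\ip{H_{kk}}{\eta_i}
+2\sum_l\ip{T_{iil}}{T_{kkl}}-2|T_{iik}|^2-2|T_{kki}|^2,\label{eqn:3.1}\\
-\tfrac12\ip{H_{jk}}{\eta_i}&=\ip{T_{iij}}{T_{jjk}}+\ip{T_{iik}}{T_{kkj}}-\ip{T_{iij}}{T_{iik}}.
\label{eqn:3.2}
\end{align}
\end{lemma}
\begin{proof}
Put $R_{dabc}=\ip{R(e_d,e_a)e_b}{e_c}$. The Ricci identity says that
$$
(\nabla_{e_d}T)_{abc}-(\nabla_{e_a}T)_{dbc}=R_{dabc}(\eta_b-\eta_c).
$$
Differentiate \eqref{eqn:2.3} in the direction $e_d$, using
$(\nabla_{e_d}\sigma)_{lc}=T_{dlc}-\frac12\delta_{lc}P_d$, and skew-symmetrize in $d,a$.
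All products of $P$ with $T$ cancel. As $2\ip{\eta_b-\eta_c}{s_c}=-D_{bc}$, we obtain
\begin{align*}
R_{dabc}D_{bc}={}&2\sum_l\big(\ip{T_{abl}}{T_{cdl}}-\ip{T_{bdl}}{T_{acl}}\big)\\
&+\ip{H_{ab}}{h_{cd}}+\ip{H_{cd}}{h_{ab}}-\ip{H_{bd}}{h_{ac}}-\ip{H_{ac}}{h_{bd}}.
\end{align*}
Now take $(a,b,c,d)=(i,i,k,k)$ and $(i,i,j,k)$, and use Lemma \ref{lem:2.2} (1).
\end{proof}

The next lemma shows that the quadratic terms in these identities have a very special form.

\begin{lemma}\label{lem:3.2}
Fix a point of $U$, and let $\mathcal N$ be the span of all the vectors $P_a$ and $H_{aa}$.
\begin{enumerate}
\item[(1)] There are vectors $X_k,Z_k\in\mathcal N$, $1\le k\le n$, such that whenever $\eta_i\ne\eta_k$,
\begin{equation}\label{eqn:3.3}
K_{ik}D_{ik}=\ip{\eta_i}{X_k+C_{ik}Z_k}+\ip{\eta_k}{X_i+C_{ki}Z_i}.
\end{equation}
\item[(2)] If $\eta_j\ne\eta_k$, there is $V_{jk}\in\operatorname{span}\{P_j,P_k\}$ such that for
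all $\eta_i\notin\{\eta_j,\eta_k\}$,
\begin{equation}\label{eqn:3.4}
\ip{2r^2H_{jk}-V_{jk}}{\eta_i}=C_{jk}\ip{JP_j}{P_k}\big(\ip{H}{\eta_i}-\rho\big).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We write $\equiv$ for equality modulo expressions having the form of the right hand side of
\eqref{eqn:3.3}, and we examine \eqref{eqn:3.1} term by term. The first two terms together are
$\equiv0$. By \eqref{eqn:2.5}, for any normal vectors $v_k$ depending only on $k$,
\begin{equation}\label{eqn:3.5}
p_{ik}\ip{w_{ik}}{v_k}+p_{ki}\ip{w_{ki}}{v_i}\equiv0 .
\end{equation}
With $v_k=T_{kkk}$, this disposes of the terms $l=i,k$ in $\sum_l\ip{T_{iil}}{T_{kkl}}$. The other
terms with $\eta_l\in\{\eta_i,\eta_k\}$ vanish by Lemma \ref{lem:2.2} (2). By \eqref{eqn:2.6}, the
remaining terms add up to
$$
\frac{C_{ik}}{4r^2}\sum_{\eta_l\ne\eta_i,\eta_k}p_{il}\,p_{kl}\,C_{kl}+(i\leftrightarrow k).
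$$
If the displayed sum is extended to all $l$ with $\eta_l\ne\eta_k$, it becomes the inner product of
$\eta_i$ with the vector $\sum_{\eta_l\ne\eta_k}p_{kl}C_{kl}P_l\in\mathcal N$, which depends only on
$k$. By Lemma \ref{lem:2.2} (2), the only non-zero term added in this way is $p_{ii}p_{ki}C_{ki}$.
Therefore, using \eqref{eqn:2.5},
$$
\sum_l\ip{T_{iil}}{T_{kkl}}\equiv\frac{C_{ik}^2}{4r^2}(p_{ii}p_{ki}+p_{kk}p_{ik})
\equiv\frac{p_{ii}p_{ki}+p_{kk}p_{ik}}{D_{ik}} .
$$
Finally, $|T_{iik}|^2=p_{ik}^2/D_{ik}$ and $(p_{kk}-p_{ik})/D_{ik}=-\ip{w_{ik}}{P_k}$. So
\eqref{eqn:3.5} with $v_k=P_k$ gives $K_{ik}D_{ik}\equiv0$.

(2) Insert Lemma \ref{lem:2.2} (3) and \eqref{eqn:2.6} into \eqref{eqn:3.2}. This gives
$$
-2r^2\ip{H_{jk}}{\eta_i}=-p_{ij}p_{jk}-p_{ik}p_{kj}
+C_{jk}\big[p_{ij}C_{ij}(p_{jk}-p_{ik})+p_{ik}C_{ik}(p_{ij}-p_{kj})\big].
$$
By \eqref{eqn:2.5}, the bracket equals
$$
-\ip{P_j}{\eta_i}\ip{P_k}{J(\eta_i+\eta_j-H)}+\ip{P_k}{\eta_i}\ip{P_j}{J(\eta_i+\eta_k-H)} .
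$$
Its quadratic part in $\eta_i$ is $-\ip{JP_j}{P_k}|\eta_i|^2$. All other terms are multiples of
$\ip{P_j}{\eta_i}$ or $\ip{P_k}{\eta_i}$ with coefficients independent of $i$. Now use \eqref{eqn:2.4}.
\end{proof}

Next we study multiple principal normals. For such a principal normal $\eta\ne0$, consider the
following condition at a point:
\begin{equation}\label{eqn:3.6}
\text{there is an index $j$ with $\eta_j\ne\eta$ and $\ip{\eta_j-\eta}{\eta_i}=0$ for all $i\ne j$.}
\end{equation}

\begin{lemma}\label{lem:3.3}
Let $\eta$ be a multiple principal normal without zeros on $U$. If \eqref{eqn:3.6} holds on a
non-empty open subset, then $M$ has constant sectional curvature and there are exactly two distinct
principal normals on $U$.
\end{lemma}
\begin{proof}
On a smaller open set, \eqref{eqn:3.6} holds with a fixed $j$. Put $\lambda=|\eta|$, $\xi=\eta/\lambda$
and $\lambda_i=\ip{\eta_i}{\xi}$. Then $\eta_i=\lambda_i\xi$ for $i\ne j$, and $\lambda_j=\lambda$.
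Hence $K_{ik}=\lambda_i\lambda_k$ for all $i\ne k$, and each $\lambda_i$ is a root of
$x^2-(\sum_k\lambda_k)x+\rho$. If all $\lambda_i$ equal $\lambda$, the conclusion follows by
analyticity of the metric.

Otherwise there is a second value $\lambda'$. If $m\ge3$ and $m'$ are the multiplicities of
$\lambda$ and $\lambda'$, then $\lambda\lambda'=\rho$ and $(m-1)\lambda+(m'-1)\lambda'=0$. So
$m'\ge2$, and $\lambda,\lambda'$ are non-zero constants. Let $\eta_a=\lambda'\xi\ne\eta_l$.
By Lemma \ref{lem:2.2} (2), $\nabla_{e_a}\xi=0$. The $\xi$-components of $\nabla_{e_l}\eta_a$ and
$\nabla_{e_a}\eta_l$ therefore vanish, and Lemma \ref{lem:2.2} (3) gives $\mu_{al}=\mu_{la}=0$.
Thus the eigenbundle of $\lambda'\xi$ is parallel. This contradicts $K_{al}=\lambda\lambda'\ne0$.
\end{proof}

We call a principal normal \emph{passive} if it has no zeros on $U$ and $P$ vanishes identically on
its eigenbundle.

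\begin{lemma}\label{lem:3.4}
A multiple principal normal $\eta$ without zeros on $U$ is passive, unless $M$ has constant
sectional curvature and there are exactly two distinct principal normals on $U$.
\end{lemma}
\begin{proof}
Let $E$ be the eigenbundle of $\eta$. By Lemma \ref{lem:3.3}, it suffices to prove \eqref{eqn:3.6}
at each point where $P|_E\ne0$. By Lemma \ref{lem:2.2} (2), $P|_E$ takes values in the line
$\eta^\perp$. So we can choose $e_a,e_b\in E$ with $P_a\ne0$ and $P_b=0$ at the point.

Differentiating $\ip{P_a}{\eta}=0$ along $e_a$ gives
$\ip{H_{aa}}{\eta}=-\sum_{\eta_l\ne\eta}\mu_{al}p_{al}$, and $\ip{H_{bb}}{\eta}$ has the same value.
Hence $H_{aa}-H_{bb}=2\lambda P_a$ for some $\lambda\in\R$. For $\eta_i\ne\eta$, subtracting
\eqref{eqn:3.1} for $(i,b)$ from \eqref{eqn:3.1} for $(i,a)$ gives $\lambda p_{ia}=p_{ia}^2/D_{ia}$.
Thus $p_{ia}=\lambda D_{ia}$ for all $i$ in $I=\{i:p_{ia}\ne0\}$, and
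\begin{equation}\label{eqn:3.7}
P_a=\sum_iT_{iia}=\lambda\sum_{i\in I}(\eta_i-\eta).
\end{equation}
In particular $\lambda\ne0$ and $I\neq\emptyset$. The points $\eta_i$, $i\in I$, lie on the circle
$\Sigma'=\{z:\ip{P_a}{z-\eta}=\lambda|z-\eta|^2\}$, which is tangent to the line $\R\eta$ at $\eta$.

Suppose that $\Sigma'=\Sigma$. The tangency gives $\ip{H}{\eta}=2|\eta|^2$, and it also shows that $I$
contains all $i$ with $\eta_i\ne\eta$. Then \eqref{eqn:3.7} gives $\ip{H}{\eta}=n|\eta|^2$, a
contradiction. So $\Sigma'\ne\Sigma$, and the $\eta_i$ with $i\in I$ all coincide. By \eqref{eqn:3.7},
$p_{ia}=\lambda|I|D_{ia}$ for $i\in I$, so $I$ consists of one index $j$. Now $\eta_j-\eta=P_a/\lambda$
is orthogonal to every $\eta_i$ with $i\ne j$.
\end{proof}

For a passive principal normal $\eta_i$ with eigenbundle $E_i$, we define the non-zero vector
$$
Y_i=\eta_i+\sum_{\eta_l\ne\eta_i}\mu_{il}\,e_l\in\R^{n+2}.
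$$
Parts (1)--(3) of the next lemma are standard facts on warped products of immersions
(cf. \cite{No}). We include the short proof.

\begin{lemma}\label{lem:3.5}
Let $\eta_i$ be passive, and put $\mathcal F_i=E_i\oplus\R Y_i$.
\begin{enumerate}
\item[(1)] $E_i^\perp$ is totally geodesic, and $\bar\nabla_WY_i=\ip{Y_i}{W}Y_i$ for $W\in E_i^\perp$.
\item[(2)] If $\eta_k\ne\eta_i$ is also passive, then $\mathcal F_i\perp\mathcal F_k$.
\item[(3)] If $\eta_i$ is multiple, then $\mathcal F_i$ is a constant subspace and, after a translation,
$f=\zeta+\varphi u$. Here $\zeta\in\mathcal F_i^\perp$ and $\varphi=1/|Y_i|$ are constant along $E_i$,
and $u=-Y_i/|Y_i|$ is constant along $E_i^\perp$.
\item[(4)] If $P_l\equiv0$ for all but at most one index $l$, then there are at most two distinct
passive principal normals.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:2.2} (3), for every section $X$ of $E_i$ and every tangent vector $Z$,
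\begin{equation}\label{eqn:3.8}
\bar\nabla_ZX=\ip{Z}{X}Y_i\pmod{E_i}.
\end{equation}
So $E_i^\perp$ is totally geodesic, and the $E_i$-component of $\bar\nabla_ZY_i$ is that of $-|Y_i|^2Z$.
Let $X$ be a unit section of $E_i$ and $Z\perp X$. Computing
$[\bar\nabla_Z,\bar\nabla_X]X=\bar\nabla_{[Z,X]}X$ modulo $E_i$ by \eqref{eqn:3.8}, we get
$\bar\nabla_ZY_i=\ip{Y_i}{Z}Y_i\pmod{E_i}$. This proves (1). If $\eta_i$ is multiple, it also gives
$\bar\nabla_ZY_i=-|Y_i|^2Z$ for $Z\in E_i$. Then $\mathcal F_i$ is constant, and the differential of
$\zeta=f+Y_i/|Y_i|^2$ is the orthogonal projection onto $\mathcal F_i^\perp$. This proves (3).

In (2) we have $Y_i\perp E_k$ and $Y_k\perp E_i$ by the definition of $\mu$. Differentiating
$\ip{Y_i}{X}=0$ along a unit section $X$ of $E_k$ gives $\ip{Y_i}{Y_k}=0$.

For (4), let $P_l\equiv0$ for $l\ne j$, and suppose that $\eta_1,\eta_2,\eta_3$ are distinct and
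passive. Then $Y_1,Y_2,Y_3$ form an orthogonal basis of the sum of the normal plane and $\R e_j$.
In particular $P_j\ne0$, so $\eta_j$ is none of $\eta_1,\eta_2,\eta_3$. Hence
$$
0=\ip{e_j}{P_j}=\sum_{i=1}^3\frac{\ip{e_j}{Y_i}\ip{Y_i}{P_j}}{|Y_i|^2}
=\sum_{i=1}^3\frac{\mu_{ij}^2D_{ij}}{|Y_i|^2}.
$$
So $Y_1,Y_2,Y_3$ all lie in the normal plane, which is impossible.
\end{proof}

\begin{proposition}\label{prop:3.6}
At each point there are at most four distinct non-zero principal normals.
\end{proposition}
\begin{proof}
This number is lower semicontinuous, so it suffices to work on a regular set $U$.

At a given point, choose a positively oriented orthonormal basis of the normal plane, and parametrize
$\Sigma$ by $N(x)/q(x)$, where $x=\tan\frac\theta2$ and
$$
q(x)=1+x^2,\qquad N(x)=\tfrac12q(x)H+r(1-x^2,2x).
$$
We choose the basis so that $x=\infty$ is none of the finitely many points of $\Sigma$ used below.
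Take one index for each distinct principal normal, and let $x_i$ be the parameter of $\eta_i$. Then
$$
C_{ik}=\frac{1+x_ix_k}{x_i-x_k},\qquad D_{ik}=\frac{4r^2(x_i-x_k)^2}{q(x_i)q(x_k)} .
$$
We extend the inner product complex bilinearly and introduce the polynomials
$$
\Omega(x,y)=\ip{N(x)}{N(y)}(x-y)^3,\qquad
F_k(x)=\frac{q(x_k)^2}{4r^2}\,q(x)\,\ip{N(x)}{(x-x_k)X_k+(1+xx_k)Z_k}.
$$
Let $\mathcal P$ be the six-dimensional space of polynomials of degree at most $5$. Then
$F_k\in\mathcal P$ and $\Omega\in\Lambda^2\mathcal P$, and \eqref{eqn:3.3} becomes
\begin{equation}\label{eqn:3.9}
\Omega(x_i,x_k)=F_k(x_i)-F_i(x_k)\quad\text{for all } i,k .
\end{equation}
Given at most six of the nodes $x_k$, let $L_k\in\mathcal P$ be their Lagrange polynomials. Then
\eqref{eqn:3.9} says that $\Omega-\sum_kF_k\wedge L_k$ vanishes at all pairs of these nodes, where
$(F\wedge L)(x,y)=F(x)L(y)-L(x)F(y)$.

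\vskip1mm
\noindent{\bf Claim.} \emph{There do not exist six distinct nodes and polynomials $F_k\in\mathcal P$
divisible by $q$ which satisfy \eqref{eqn:3.9}.}

Otherwise $\Omega=\sum_kF_k\wedge L_k$, and so $\Omega(\ii,-\ii)=0$, where $\ii=\sqrt{-1}$. But
$N(\pm\ii)=2r(1,\pm\ii)$, so $\Omega(\ii,-\ii)=8r^2(2\ii)^3\ne0$. This proves the Claim.
\vskip1mm

Thus there are at most five distinct principal normals. If $\rho=0$, then $N(x_0)=0$ for some $x_0$,
and \eqref{eqn:3.9} remains true if we add the node $x_0$, with $F_0=0$, to those of the non-zero
principal normals. So the Claim proves the proposition when $\rho=0$.

It remains to exclude that $\rho\ne0$ and there are exactly five distinct principal normals on $U$.
By \eqref{eqn:2.4} none of them vanishes, and by Lemma \ref{lem:3.4} the multiple ones are passive.
Shrinking $U$, we may assume that each $P_j$ vanishes either identically or nowhere. In the latter
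case we call $j$ \emph{active}. By Lemma \ref{lem:3.5} (4), there are at least two active indices.
For any two of them, $j$ and $k$, the affine equation \eqref{eqn:3.4} holds at three non-collinear
points $\eta_i$. Hence
\begin{equation}\label{eqn:3.10}
C_{jk}\ip{JP_j}{P_k}=0,\qquad H_{jk}\in\operatorname{span}\{P_j,P_k\}.
\end{equation}
After shrinking $U$ again, we have two cases.

\vskip1mm
\noindent{\bf Case I.} \emph{$P_j$ and $P_k$ are linearly independent on $U$ for some $j,k$.}

Then $C_{jk}=0$, which means that $\eta_j+\eta_k=H$. For a third active index $l$ we would have
$C_{jl}C_{kl}\ne0$, so $P_l$ would be parallel to both $P_j$ and $P_k$. Hence the other three principal
normals, say $\eta_1,\eta_2,\eta_3$, are passive. If $m_i$ are their multiplicities, then
$\sum m_i\eta_i=0$, and by \eqref{eqn:2.4}
\begin{equation}\label{eqn:3.11}
\sum m_i|\eta_i|^2=-\rho\sum m_i\quad\text{is a non-zero constant.}
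\end{equation}
By Lemma \ref{lem:3.5}, the distribution $\mathcal D=\operatorname{span}\{e_j,e_k\}$ is integrable
and $Y_1,Y_2,Y_3$ are mutually orthogonal. Moreover, $\eta_i$ is the component of $Y_i$ orthogonal to
$\mathcal D$, so $Z=\sum m_iY_i$ is a section of $\mathcal D$. Along an integral curve of $Z$ we have
$Y_i'=m_i|Y_i|^2Y_i$, so
$$
Y_i(t)=\phi_i(t)Y_i(0),\qquad \phi_i(t)=\big(1-2m_i|Y_i(0)|^2t\big)^{-1/2}.
$$
A vector $W\in\mathcal D$ transported by the flow of $Z$ stays in $\mathcal D$ and satisfies
$W'=\bar\nabla_WZ=\sum m_i\ip{Y_i}{W}Y_i$. Hence $\mathcal D(t)=\Phi(t)\mathcal D(0)$, where the linear
automorphism $\Phi(t)$ of $\R^{n+2}$ multiplies each $Y_i(0)$ by $\phi_i(t)$ and fixes their common
orthogonal complement. The function
$$
t\longmapsto\sum m_i\operatorname{dist}\big(\phi_i(t)Y_i(0),\,\Phi(t)\mathcal D(0)\big)^2
$$
is defined and real analytic on an interval $(-\infty,\varepsilon)$, and it tends to $0$ as
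$t\to-\infty$. For small $|t|$ it equals the non-zero constant \eqref{eqn:3.11}. This is a contradiction.

\vskip1mm
\noindent{\bf Case II.} \emph{$P=\omega\otimes\xi$ on $U$, for a $1$-form $\omega$ and a unit normal field $\xi$.}

Write $\nabla\xi=\vartheta\otimes J\xi$, so that $\ip{H_{ab}}{J\xi}=\vartheta_a\omega_b$. Since $H_{ab}$
is symmetric, $\vartheta$ is a multiple of $\omega$. By \eqref{eqn:3.10}, $\vartheta_j\omega_k=0$ for two
active indices, and so $\vartheta=0$. Thus $\xi$ is parallel, $\mathcal N=\R\xi$, and $\ip{H}{J\xi}$ is
constant. The function $t=\ip{H}{\xi}$ satisfies $dt=\omega\ne0$, and
\begin{equation}\label{eqn:3.12}
4r^2-t^2=\ip{H}{J\xi}^2-4\rho\quad\text{is constant.}
\end{equation}
We will show that $7r^2=t^2$ at every point. Together with \eqref{eqn:3.12}, this contradicts $dt\ne0$.

Put $\Pi(x)=\prod(x-x_k)$, the product being over the five nodes. By \eqref{eqn:3.9},
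$\Omega=\sum_kF_k\wedge L_k+\Pi\wedge G$ for some $G\in\mathcal P$. Let $x_\pm\in\mathbb C$ be the roots of
the quadratic polynomial $\ip{N(x)}{\xi}$; they differ from $\pm\ii$. Since $\mathcal N=\R\xi$, each $F_k$
is divisible by $q(x)\ip{N(x)}{\xi}$. Suppose first that $x_+\ne x_-$. The skew-symmetric matrix of the
values of $\Omega$ at $x_+,x_-,\ii,-\ii$ then has rank at most two, so its Pfaffian
$$
\mathrm{Pf}=\Omega(x_+,x_-)\Omega(\ii,-\ii)-\Omega(x_+,\ii)\Omega(x_-,-\ii)+\Omega(x_+,-\ii)\Omega(x_-,\ii)
$$
vanishes. To compute it, put $A=(x_+-\ii)(x_-+\ii)$ and $B=(x_++\ii)(x_--\ii)$, so that
$AB=q(x_+)q(x_-)$ and $A-B=2\ii(x_+-x_-)$. We have $N(x_\pm)=q(x_\pm)\,y_\pm J\xi$, where $y_\pm$ are the
two roots of $y^2-\ip{H}{J\xi}y+\rho$. Hence $y_+y_-=\rho$ and
$$
4r^2-t^2=(y_+-y_-)^2=\frac{4r^2(x_+-x_-)^2}{q(x_+)q(x_-)}=-\frac{r^2(A-B)^2}{AB}.
$$
Using $\ip{N(\ii)}{N(-\ii)}=8r^2$ and $\ip{N(\ii)}{J\xi}\ip{N(-\ii)}{J\xi}=4r^2$, we obtain
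\begin{align*}
\mathrm{Pf}&=4r^2\rho AB\,\big[2(A-B)^3-A^3+B^3\big]=4r^2\rho AB(A-B)\big[(A-B)^2-3AB\big]\\
&=-8\ii\rho\,(x_+-x_-)\,q(x_+)^2q(x_-)^2\,(7r^2-t^2).
\end{align*}
So $7r^2=t^2$. If $x_+=x_-$, we replace evaluation at $x_-$ by the derivative at $x_+$. This functional
also annihilates every $F_k$, so the corresponding Pfaffian vanishes. The above formula for $\mathrm{Pf}$
is an identity in $H$ and $r$, with $\rho=\frac14|H|^2-r^2$. Dividing it by $x_--x_+$ and passing to the
limit, we see that the new Pfaffian is $8\ii\rho\,q(x_+)^4(7r^2-t^2)$. Again $7r^2=t^2$.
\end{proof}

\begin{proposition}\label{prop:3.7}
Suppose that $n\ge5$, that $M$ does not have constant sectional curvature, and that no principal normal
has a zero on $U$. Then there are one or two multiple principal normals, and $f|_U$ is locally of the form
{\rm(1)} or {\rm(2)} of Theorem \ref{thm:1.3}, respectively.
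\end{proposition}
\begin{proof}
By Proposition \ref{prop:3.6} there is a multiple principal normal, and by Lemma \ref{lem:3.4} all multiple
ones are passive. If there were three or more, at most one index would remain, contrary to
Lemma \ref{lem:3.5} (4). The number $d$ of simple principal normals is at most $3$ if there is one multiple
principal normal, and at most $2$ if there are two. Now apply Lemma \ref{lem:3.5} (1)--(3).
\end{proof}

\noindent{\bf Completion of the proof of Theorem \ref{thm:1.3}}.
If $\rho>0$, the normal bundle is flat by Lemma \ref{lem:2.1}. Since $\rho\ne0$, no principal normal vanishes
by \eqref{eqn:2.4}. The theorem follows from Propositions \ref{prop:3.6} and \ref{prop:3.7}. \qed

\section{Proofs of Theorem \ref{thm:1.1} and Theorem \ref{thm:1.2}}\label{sect:4}

Let $M$ be compact, and let $\mathcal C\subset M$ be the open set where some shape operator is definite.
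It contains a point farthest from the origin. By Lemma \ref{lem:2.1}, the normal bundle is flat on
$\mathcal C$. At each point of $\mathcal C$ the principal normals lie in an open half-plane whose boundary
passes through $0$. In particular, they are non-zero.

\begin{proposition}\label{prop:4.1}
If there is a multiple principal normal $\eta$ on a regular set $U\subset\mathcal C$, then $\rho>0$.
\end{proposition}
\begin{proof}
If $M$ has constant sectional curvature, this curvature is $|\eta|^2>0$. So assume that it does not.
Let $E$ be the eigenbundle of $\eta$ and $m$ its rank. Condition \eqref{eqn:3.6} is closed. By
Lemmas \ref{lem:3.3}--\ref{lem:3.5}, we can shrink $U$ so that \eqref{eqn:3.6} holds nowhere and $U$ is a
simply connected warped product whose fibres are open parts of $\Sp^m$ tangent to $E$.

\vskip1mm
\noindent{\bf Claim.} \emph{The local flow of every Killing field on $U$ preserves $E$.}

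Consider unit vectors $u$ such that $R(X,Y)u=0$ for all $X,Y\perp u$. This is an intrinsic property, and
the unit vectors of $E$ have it. By continuity, it suffices to show that such a vector $u=\sum u_ie_i$ lies
in $E$ as soon as $u_1\ne0$ for some $e_1\in E$. With $B=R(\cdot,u)u$, we have
$R(X,Y)u=\ip{Y}{u}BX-\ip{X}{u}BY$ for all $X,Y$, and $B_{ij}=-K_{ij}u_iu_j$ for $i\ne j$. The
$e_i$-component of $R(e_i,e_j)u$ gives
$$
u_j\big(B_{ii}-K_{ij}(1-u_i^2)\big)=0,\qquad i\ne j.
$$
Suppose that $u_j\ne0$ and $\eta_j\ne\eta$. Then $K_{ij}=K_{i1}$, that is, $\ip{\eta_j-\eta}{\eta_i}=0$, for
all $i\ne1,j$. As $\eta$ is multiple, this holds for $i=1$ as well. This is \eqref{eqn:3.6}, a contradiction.
The Claim is proved.
\vskip1mm

Lift $U$ to the universal cover $\tilde M$, and let $\mathfrak g$ be the Lie algebra of Killing fields of
$\tilde M$. By Nomizu's theorem \cite{Nom}, on a simply connected analytic Riemannian manifold every Killing
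field defined on a connected open set extends uniquely to the whole manifold. Let
$\mathfrak k\subset\mathfrak g$ consist of the fields tangent to $E$ on $U$. By the Claim, $\mathfrak k$ is an
ideal. Its elements also preserve $E^\perp$, so on $U$ they are exactly the lifts of the Killing fields of the
fibre. Thus $\mathfrak k\cong\mathfrak{so}(m+1)$ is compact and semisimple.

The sum $\mathfrak c$ of all compact semisimple ideals of $\mathfrak g$ is therefore non-zero. It is compact
and semisimple, and it is invariant under all automorphisms of $\mathfrak g$. Let $\{X_\nu\}$ be a basis of
$\mathfrak c$ which is orthonormal for the negative of its Killing form. Deck transformations act on
$\mathfrak c$ orthogonally. Hence each term of Bochner's formula
$$
\tfrac12\Delta\sum|X_\nu|^2=\sum|\nabla X_\nu|^2-\rho\sum|X_\nu|^2
$$
descends to $M$. If $\rho\le0$, integration over $M$ shows that all $X_\nu$ are parallel. Then
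$\mathfrak c$ is abelian, a contradiction.
\end{proof}

For $n=4$ all principal normals may be simple. Here we use a divergence formula weighted by a power of the
largest eigenvalue of the self-dual Weyl tensor $W^+$. The idea is due to Wu \cite{Wu} and LeBrun \cite{Le}.
It was developed by Catino and Dameno \cite{C-D}, who treat a simple largest eigenvalue and also cut off near
the zeros of $W^+$. In our situation the largest eigenvalue may fail to be simple where $W^+\ne0$, so we give
a direct proof.

\begin{proposition}\label{prop:4.2}
If $n=4$, then $\rho>0$.
\end{proposition}
\begin{proof}
Suppose that $\rho\le0$. We may assume that $M$ is oriented. The curvature operator preserves $\Lambda^\pm$.
Let $\lambda_1\ge\lambda_2\ge\lambda_3$ be its eigenvalues on $\Lambda^+$; their sum is $\rho$. Where the normal
curvature vanishes, the eigenvalues on both $\Lambda^+$ and $\Lambda^-$ are $K_{12}=K_{34}$, $K_{13}=K_{24}$
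and $K_{14}=K_{23}$.

\vskip1mm
\noindent{\bf Step 1.} \emph{The normal bundle is flat, and $\lambda_1>\lambda_2>\lambda_3$ outside a closed null set.}

By Proposition \ref{prop:4.1}, some point of $\mathcal C$ has four distinct principal normals. No two of them
lie on a line through $0$. Indeed, their inner product would be positive by the definition of $\mathcal C$, and
equal to $\rho$ by \eqref{eqn:2.4}. Now $K_{13}=K_{14}$ would give $\eta_1,\eta_2\perp\eta_3-\eta_4$, and
$K_{12}=\rho$ would give $\eta_1,\eta_2\perp\eta_3+\eta_4\ne0$. The same holds for any numbering, so at this point
the $\lambda_\nu$ are distinct and different from $\rho$. By analyticity of the metric, this is true outside a
closed null set. By Lemma \ref{lem:2.1}, the normal curvature vanishes outside this set, hence everywhere.

\vskip1mm
\noindent{\bf Step 2.} \emph{A divergence formula.}

Where the $\lambda_\nu$ are distinct, so are the principal normals. There Lemma \ref{lem:2.2} gives, for distinct $i,j,k$,
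\begin{gather*}
e_k(K_{ij})=\mu_{ik}(K_{ij}-K_{kj})+\mu_{jk}(K_{ij}-K_{ki}),\\
K_{ik}=e_k(\mu_{ik})+e_i(\mu_{ki})-\mu_{ik}^2-\mu_{ki}^2-\sum_{l\ne i,k}\mu_{il}\mu_{kl}.
\end{gather*}
Define vector fields $u_\nu=\sum_k\mu_{k'k}\,e_k$, $\nu=1,2,3$, where $k'\neq k$ is the index with
$K_{kk'}=\lambda_\nu$. The above equations give
\begin{equation}\label{eqn:4.1}
\nabla\lambda_1=(\lambda_1-\lambda_2)u_3+(\lambda_1-\lambda_3)u_2,\qquad
\Div u_1=2\lambda_1+\ip{u_2}{u_3}-\ip{u_1}{u_2+u_3},
\end{equation}
together with the formulas obtained by permuting $1,2,3$. Put $\alpha=\lambda_1-\lambda_2$,
$\beta=\lambda_1-\lambda_3$ and
$$
V=(\alpha+\beta)^{-1/3}(\beta-\alpha)(u_2-u_3).
$$
By \eqref{eqn:4.1}, $\nabla(\alpha+\beta)=3(\beta u_2+\alpha u_3)$ and
$$
\Div\big((\beta-\alpha)(u_2-u_3)\big)=2(\beta-\alpha)^2+\ip{\beta u_2-\alpha u_3}{u_2-u_3}.
$$
Therefore
\begin{equation}\label{eqn:4.2}
\Div V=2(\alpha+\beta)^{-1/3}\Big[(\beta-\alpha)^2+\frac{\alpha\beta}{\alpha+\beta}|u_2-u_3|^2\Big]>0 .
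\end{equation}

Let $\mathcal Z=\{\alpha=0\}$, a compact null set. On $M\setminus\mathcal Z$, the eigenvalue $\lambda_1$ is simple on
both $\Lambda^\pm$. Its unit eigenforms locally determine two smooth orthogonal plane fields, namely those spanned
by the pairs $e_k,e_{k'}$ with $K_{kk'}=\lambda_1$. The vector $u_2+u_3$ is the sum of the traces of their second
fundamental forms, and
$$
(\beta-\alpha)(u_2-u_3)=2\nabla\lambda_1-(\alpha+\beta)(u_2+u_3).
$$
So $V$ extends smoothly to $M\setminus\mathcal Z$, with $\Div V>0$ almost everywhere. By Fatou's lemma, we reach a
contradiction once we find smooth functions $\chi_\varepsilon\ge0$, with compact support in $M\setminus\mathcal Z$
and tending to $1$ on $M\setminus\mathcal Z$, such that
\begin{equation}\label{eqn:4.3}
\limsup_{\varepsilon\to0}\int_M\chi_\varepsilon\Div V
=\limsup_{\varepsilon\to0}\Big(-\int_M\ip{V}{\nabla\chi_\varepsilon}\Big)\le0 .
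\end{equation}

\vskip1mm
\noindent{\bf Step 3.} \emph{The cut-off.}
Fix a smooth non-decreasing function $\chi$ with $\chi=0$ near $0$ and $\chi=1$ on $[1,\infty)$.

\vskip1mm
\noindent{\bf Case I.} $\rho<0$.

If $\eta_i=\eta_j$ for some $i\ne j$, the eigenvalues are $|\eta_i|^2$ and, twice, $\frac12(\rho-|\eta_i|^2)$, so
$\alpha>0$. Also, the three eigenvalues cannot all equal $\rho/3$, since four vectors in a plane cannot have pairwise
negative inner products. Hence, on a neighbourhood of $\mathcal Z$, the principal normals are distinct and
$\lambda_2>\lambda_3$. On this neighbourhood $\lambda_3$ and $u_3$ are smooth, and $\alpha,\beta$ are Lipschitz. From
\eqref{eqn:4.1} and $2\lambda_1=\alpha+\rho-\lambda_3$ we get there, outside $\mathcal Z$,
$$
V=\gamma\nabla\alpha+V',\qquad \gamma=\frac{\beta-\alpha}{2\beta(\alpha+\beta)^{1/3}}\ge0,\qquad
V'=-\gamma\big(\nabla\lambda_3+2(\alpha+\beta)u_3\big).
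$$
The field $V'$ is Lipschitz across $\mathcal Z$. With $\chi_\varepsilon=\chi(\alpha/\varepsilon)$ and small $\varepsilon$,
$$
-\int_M\ip{V}{\nabla\chi_\varepsilon}\le-\int_M\ip{V'}{\nabla\chi_\varepsilon}
=-\int_M(1-\chi_\varepsilon)\Div V' .
$$
The last integral tends to $0$ because $\mathcal Z$ is a null set. This proves \eqref{eqn:4.3}.

\vskip1mm
\noindent{\bf Case II.} $\rho=0$.

We first show that $\lambda_2\le0$. Otherwise we may assume that $K_{12},K_{13}>0>K_{23}$. Then all $\eta_i$ are
non-zero, and by \eqref{eqn:2.4} they lie in the half-plane $\ip{H}{z}>0$. Renumbering by a product of two disjoint
transpositions, we may assume that $\eta_1$ is outermost in angle. Then $\eta_2$ and $\eta_3$ make acute angles with
$\eta_1$ on the same side. So $K_{23}>0$, a contradiction.

It follows that $\lambda_1\le\alpha\le\beta\le2\lambda_1$. Thus $\alpha$ and $\beta$ are comparable to $|W|$, where
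$W=W^+$, and $\mathcal Z=\{W=0\}$. By Lemma \ref{lem:2.2} (3), the components of $\alpha u_3$ and $\beta u_2$ are, up to
sign, off-diagonal components of $\nabla W$ in the eigenbasis of $\Lambda^+$. Hence $|V|\le c|W|^{-1/3}|\nabla W|$, where
$c$ denotes a constant. With $\chi_\varepsilon=\chi(|W|/\varepsilon)$ we get
\begin{equation}\label{eqn:4.4}
\Big|\int_M\ip{V}{\nabla\chi_\varepsilon}\Big|\le c\int_{\{0<|W|\le\varepsilon\}}|W|^{-4/3}|\nabla W|^2 .
\end{equation}
On an Einstein four-manifold, the refined Kato inequality $|\nabla|W||^2\le\frac35|\nabla W|^2$ holds where $W\ne0$, and
for $\rho=0$ the Weitzenb\"ock formula gives $|\ip{W}{\Delta W}|\le c|W|^3$ (see \cite{G-L}). For $\delta>0$ and
$\phi=|W|^2+\delta$, it follows that
$$
0=\tfrac12\int_M\Div(\phi^{-2/3}\nabla\phi)\ge\int_M\phi^{-2/3}\big(\tfrac15|\nabla W|^2-c|W|^3\big).
$$
Letting $\delta\to0$, we see that $|W|^{-4/3}|\nabla W|^2$ is integrable on $M\setminus\mathcal Z$. So \eqref{eqn:4.4}
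tends to $0$, and \eqref{eqn:4.3} holds.
\end{proof}

\noindent{\bf Completion of the proof of Theorem \ref{thm:1.1}}.

If $n=3$, then $M$ has constant sectional curvature $\rho/2$. At a point of $\mathcal C$, two of the three principal
normals make an acute angle, so $\rho>0$. The case $n=4$ is Proposition \ref{prop:4.2}. If $n\ge5$,
Proposition \ref{prop:3.6} gives a multiple principal normal on any regular set in $\mathcal C$, and
Proposition \ref{prop:4.1} gives $\rho>0$. In all cases, the normal bundle is then flat by Lemma \ref{lem:2.1}.

Let $n\ge5$. If $M$ has constant sectional curvature, then $\tilde M$ is homogeneous. Otherwise
Proposition \ref{prop:3.7} provides local Killing fields which span a subspace of dimension at least $n-3$ at some point.
By Nomizu's theorem they extend to the complete manifold $\tilde M$. So the isometry group of $\tilde M$ has an orbit of
codimension at most three. \qed

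\vskip2mm
We turn to Theorem \ref{thm:1.2}. Let $p,q\ge2$ and $n=p+q+1$. Consider smooth metrics on $\Sp^n$ or
$\Sp^{p+1}\times\Sp^q$ of the form
\begin{equation}\label{eqn:4.5}
g=dt^2+a(t)^2g_{\Sp^p}+b(t)^2g_{\Sp^q},\qquad 0\le t\le\ell .
\end{equation}
At $t=0$, the function $a$ is odd with $a'(0)=1$, and $b$ is even with $b(0)>0$. We call $b(0)$ the radius of this
singular orbit. The same holds at $t=\ell$ in the variable $\ell-t$, with the roles of $(a,p)$ and $(b,q)$ interchanged
in the case of $\Sp^n$. If $g$ is Einstein, then
\begin{equation}\label{eqn:4.6}
a''=(p-1)\frac{1-a'^2}{a}-q\frac{a'b'}{b}-\rho a,\qquad
b''=(q-1)\frac{1-b'^2}{b}-p\frac{a'b'}{a}-\rho b .
\end{equation}

\begin{theorem}[B\"ohm {\cite[Theorems 3.4, 3.6, 5.7 and Section 6]{Bo}}; see also \cite{N-W}]\label{thm:4.3}
If $n\le9$, each of $\Sp^n$ and $\Sp^{p+1}\times\Sp^q$ carries a sequence of pairwise non-isometric Einstein metrics
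$g_\nu$ of the form \eqref{eqn:4.5} with $\rho=n-1$. As $\nu\to\infty$, the radii of both singular orbits tend to $0$,
$\ell_\nu\to\pi$, and
$$
(a_\nu,b_\nu)\longrightarrow\Big(\sqrt{\tfrac{p-1}{n-2}}\,\sin t,\ \sqrt{\tfrac{q-1}{n-2}}\,\sin t\Big)
$$
in $C^1$ on compact subsets of $(0,\pi)$.
\end{theorem}

To embed these metrics we need $w=1-a'^2-b'^2$ to be positive. Near the singular orbits, where the convergence gives no
information, this follows from a monotonicity formula.

\begin{lemma}\label{lem:4.4}
Let \eqref{eqn:4.5} be Einstein with $\rho>0$, and put $\tau=1/(2\sqrt\rho)$. If $b(0)<\tau$, then $\tau<\ell$, $w>0$ on
$(0,\tau)$, and $w''(0)>0$.
\end{lemma}
\begin{proof}
From \eqref{eqn:4.6} we obtain
\begin{gather}
(a^{p-1}b^qa')'=a^{p-2}b^q(p-1-\rho a^2),\qquad (a^pb^{q-1}b')'=a^pb^{q-2}(q-1-\rho b^2),\label{eqn:4.7}\\
(a^{2p-2}b^{2q-2}w)'=2a^{2p-2}b^{2q-2}\Big(\rho+\frac{a'b'}{ab}\Big)(aa'+bb').\label{eqn:4.8}
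\end{gather}
Let $t_1\le\min\{\tau,\ell\}$ be maximal such that $a,b<2\tau$ on $[0,t_1)$. The three differentiated quantities vanish
at $t=0$. So on $(0,t_1)$, \eqref{eqn:4.7} gives $a',b'>0$, and then \eqref{eqn:4.8} gives $w>0$. In particular $a',b'<1$
there, so $0<a(t_1),b(t_1)<2\tau$. Hence $t_1=\tau<\ell$. Finally, near $0$ the right hand side of \eqref{eqn:4.8} is at
least $2\rho\,a^{2p-1}a'b^{2q-2}$, which gives $\lim_{t\to0}w/t^2\ge\rho/p$.
\end{proof}

\noindent{\bf Completion of the proof of Theorem \ref{thm:1.2}}.

Consider the metrics $g_\nu$ of Theorem \ref{thm:4.3}. For large $\nu$, Lemma \ref{lem:4.4} applies at both ends, so
$w_\nu>0$ on $(0,\tau)\cup(\ell_\nu-\tau,\ell_\nu)$. On $[\tau/2,\pi-\tau/2]$, $w_\nu$ converges uniformly to
$1-\frac{n-3}{n-2}\cos^2t\ge\frac1{n-2}$. Hence $w_\nu>0$ on $(0,\ell_\nu)$ for all large $\nu$. For such $\nu$, define
$$
f_\nu(t,u,v)=\big(a_\nu(t)u,\ b_\nu(t)v,\ z_\nu(t)\big)\in\R^{p+1}\times\R^{q+1}\times\R,\qquad
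z_\nu(t)=\int_0^t\sqrt{w_\nu}\,.
$$
At $t=0$ the function $w_\nu$ is smooth and even, with $w_\nu(0)=0<w_\nu''(0)$. So $\sqrt{w_\nu}$ extends to a smooth odd
function, and $z_\nu$ to a smooth even one. The same holds at $t=\ell_\nu$. Therefore $f_\nu$ is smooth on the closed
manifold. It is isometric because $a_\nu'^2+b_\nu'^2+z_\nu'^2=1$, and it is injective because $z_\nu$ is strictly
increasing. Thus $f_\nu$ is an isometric embedding of $g_\nu$ into $\R^{n+2}$. \qed

\begin{thebibliography}{99}

\bibitem{ALVW} M. Anti\'c, H. Li, L. Vrancken and X. Wang, \emph{Affine hypersurfaces with constant sectional curvature},
Pacific J. Math. \textbf{310} (2021), 275--302.

\bibitem{Bo} C. B\"ohm, \emph{Inhomogeneous Einstein metrics on low-dimensional spheres and other low-dimensional spaces},
Invent. Math. \textbf{134} (1998), 145--176.

\bibitem{C-D} G. Catino and D. Dameno, \emph{Conformal K\"ahler rigidity of Einstein four-manifolds}, arXiv:2607.21538.

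\bibitem{DOV1} M. Dajczer, C.-R. Onti and Th. Vlachos, \emph{Einstein submanifolds with flat normal bundle in space forms
are holonomic}, Proc. Amer. Math. Soc. \textbf{146} (2018), 4035--4038.

\bibitem{DOV2} M. Dajczer, C.-R. Onti and Th. Vlachos, \emph{A class of Einstein submanifolds of Euclidean space},
arXiv:2103.00224.

\bibitem{DOV3} M. Dajczer, C.-R. Onti and Th. Vlachos, \emph{On Einstein submanifolds of Euclidean space}, arXiv:2210.09568.

\bibitem{D-K} D. DeTurck and J. Kazdan, \emph{Some regularity theorems in Riemannian geometry},
Ann. Sci. \'Ecole Norm. Sup. \textbf{14} (1981), 249--260.

\bibitem{Fi} A. Fialkow, \emph{Hypersurfaces of a space of constant curvature}, Ann. of Math. \textbf{39} (1938), 762--785.

\bibitem{G-L} M. Gursky and C. LeBrun, \emph{On Einstein manifolds of non-negative sectional curvature},
Ann. Global Anal. Geom. \textbf{17} (1999), 315--328.

\bibitem{Le} C. LeBrun, \emph{Einstein manifolds, self-dual Weyl curvature, and conformally K\"ahler geometry},
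arXiv:1908.01881.

\bibitem{LVWY} H. Li, L. Vrancken, X. Wang and Z. Yao, \emph{Hypersurfaces of $\mathbb S^2\times\mathbb S^2$ with constant
sectional curvature}, arXiv:2302.00466.

\bibitem{Ma} Y. Matsuyama, \emph{Minimal Einstein submanifolds with codimension two}, Tensor (N.S.) \textbf{52} (1993), 61--68.

\bibitem{N-W} J. Nienhaus and M. Wink, \emph{Einstein metrics on the ten-sphere}, arXiv:2303.04832.

\bibitem{No} S. N\"olker, \emph{Isometric immersions of warped products}, Differential Geom. Appl. \textbf{6} (1996), 1--30.

\bibitem{Nom} K. Nomizu, \emph{On local and global existence of Killing vector fields},
Ann. of Math. \textbf{72} (1960), 105--120.

\bibitem{On} C.-R. Onti, \emph{Einstein submanifolds with parallel mean curvature}, arXiv:1710.08667.

\bibitem{Th} T. Y. Thomas, \emph{Extract from a letter by E. Cartan concerning my note: On closed spaces of constant mean
curvature}, Amer. J. Math. \textbf{59} (1937), 793--794.

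\bibitem{V-Z} L. Verstraelen and G. Zafindratafa, \emph{On normally flat Einstein submanifolds},
Internat. J. Math. Math. Sci. \textbf{20} (1997), 497--501.

\bibitem{Wu} P. Wu, \emph{Einstein four-manifolds with self-dual Weyl curvature of nonnegative determinant}, arXiv:1903.11818.

\end{thebibliography}

\end{document}
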